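\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\ii}{\mathbf i}
\newcommand{\Tb}{\mathcal N}
\newcommand{\se}{\sigma_{\rm ess}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Gaps in the form spectrum]{Gaps in the essential spectrum on differential forms: a sharp curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on a complete $n$-manifold whose sectional curvature is bounded in absolute value by $\kappa$ at infinity, every gap $(a,b)$ in the essential spectrum of the Hodge Laplacian satisfies $\sqrt b-\sqrt a\le C(n)\sqrt\kappa$. Arbitrary collapsing is allowed, and the bound is sharp up to the constant, even at high energies. The case $\kappa=0$ is the connectedness theorem of Charalambous and Lu. The test forms solve a Dirichlet problem at a complex energy and are controlled by a Rellich identity. We also show that, among manifolds with curvature operator bounded below, asymptotically nonnegative Ricci curvature forces the $k$-form essential spectrum to be connected exactly when $\min(k,n-k)\le2$.
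\end{abstract}

\maketitle

\section{Introduction}

Let $M^n$, $n\ge2$, be a complete, connected, orientable Riemannian manifold, noncompact unless we say otherwise. The Hodge Laplacian $\Delta$ on $k$-forms is a nonnegative self-adjoint operator. We write $\sigma(k,\Delta,M)$ for its spectrum, and $\se(k,\Delta,M)$ for what remains once the isolated eigenvalues of finite multiplicity are removed. A \emph{gap} is a bounded component $(a,b)$ of $\R\setminus\se(k,\Delta,M)$. Following Charalambous and Lu \cite{CL}, we call the essential spectrum \emph{computable} if it is empty or a half-line.

The main result of \cite{CL}, Theorem 1.2 there, says that the essential spectrum is computable in every degree when the curvature of $M$ tends to zero at infinity. Our purpose is to remove the assumption that the curvature vanishes, and to find how long a gap can be for a given amount of curvature.

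\begin{Def}
The curvature of $M$ at infinity is $\kappa(M)=\limsup_{x\to\infty}|\sec|(x)$, where $|\sec|(x)$ is the largest absolute value of a sectional curvature at $x$.
\end{Def}

Our first result is the following.

\begin{thm}\label{main}
Suppose that $\kappa(M)<\infty$, and let $0\le k\le n$. Then $\se(k,\Delta,M)$ is empty or unbounded, and each of its gaps $(a,b)$ satisfies
\begin{equation}\label{gap}
\sqrt b-\sqrt a\le C(n)\sqrt{\kappa(M)}.
\end{equation}
\end{thm}

For $\kappa(M)=0$ this is the theorem of Charalambous and Lu, which our proof does not use. The estimate is optimal up to the value of $C(n)$. In Example \ref{sharp} the curvature is fixed, $a$ is arbitrarily large, and $\sqrt b-\sqrt a\ge1/3$.

Nothing is assumed about the injectivity radius, the volume, or the derivatives of the curvature. This is where the difficulty lies. Under collapsing, the bottom of the essential spectrum may be arbitrarily large compared with $\kappa(M)$, and comparison with a product metric, which is the method of \cite{CL}, produces errors that grow with the energy. We instead solve the eigenvalue equation exactly, at a complex energy, on a well chosen collar. A Rellich identity then shows that the solution reaches a definite depth into the collar.

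The argument applies to every operator of Laplace type. Let $E$ be a Hermitian vector bundle with a metric connection $\n$ of curvature $F$, and let $W$ be a smooth symmetric endomorphism of $E$. Put $\mathcal K=\max(|\sec|,|F|,|W|)$, where the last two are pointwise operator norms.

\begin{thm}\label{general}
Suppose that $H=\n^*\n+W$ is nonnegative, and let $0\le\kappa<\infty$.
\begin{enumerate}
\item If $\limsup_{x\to\infty}\mathcal K\le\kappa$ and $\se(H)\ne\emptyset$, then
\[
\dist\bigl(s,\se(\sqrt H)\bigr)\le C(n)\sqrt\kappa\qquad\text{for all } s\ge\inf\se(\sqrt H).
\]
\item If $\mathcal K\le\kappa$ everywhere, and $M$, which may be compact, has diameter $D\le\infty$, then
\[
\dist\bigl(s,\sigma(\sqrt H)\bigr)\le C(n)\bigl(\sqrt\kappa+D^{-1}\bigr)\qquad\text{for all } s\ge\inf\sigma(\sqrt H).
\]
\end{enumerate}
\end{thm}

\begin{corl}\label{closed}
On a closed $n$-manifold with $|\sec|\le\kappa$ and diameter $D$, the eigenvalues $\lambda_1\le\lambda_2\le\cdots$ of $\Delta$ on $k$-forms satisfy
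\[
\sqrt{\lambda_{j+1}}-\sqrt{\lambda_j}\le C(n)\bigl(\sqrt\kappa+D^{-1}\bigr)\qquad\text{for all } j.
\]
\end{corl}

This holds although $\lambda_1$ itself has, in general, no upper bound in terms of $n$, $\kappa$ and $D$; see Lott \cite{L2}.

One would like to have \eqref{gap} with only a lower curvature bound on the right side. The borderline case is \cite[Conjecture 1.6]{CL}. It predicts a computable essential spectrum whenever the Ricci curvature is \emph{asymptotically nonnegative}, that is, $\liminf_{x\to\infty}{\rm Ric}\ge0$. The answer turns out to depend on the degree.

\begin{thm}\label{low}
Suppose that $M$ has asymptotically nonnegative Ricci curvature, and that its curvature operator is bounded below by some constant. Then $\se(k,\Delta,M)$ is computable for $k\le2$ and for $k\ge n-2$. If moreover $\sec\ge0$, then it is computable for every $k$.
\end{thm}

\begin{thm}\label{counter}
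For $3\le k\le n-3$ there is a complete metric of bounded geometry on $\R^n$ whose curvature operator is asymptotically nonnegative and whose $k$-form essential spectrum has a gap.
\end{thm}

Thus the upper curvature bound in Theorem \ref{main} cannot be dropped. Among manifolds with curvature operator bounded below, in particular among those of bounded curvature, the conjecture is true for $n\le5$ and false for every $n\ge6$.

Earlier work on gaps has mostly concerned their existence. Lott \cite{L1} and Schoen and Tran \cite{ST} found gaps for functions on manifolds of bounded curvature. Ann\'e, Carron and Post \cite{ACP} found them for forms on periodic manifolds. For flat manifolds, computability was proved in \cite{CL3}. Gaps between consecutive Dirichlet eigenvalues of domains are estimated in \cite{CZY}, and recent bounds for form eigenvalues in the noncollapsed case can be found in \cite{BMT}. We know of no earlier bound on gaps in the form spectrum for $\kappa>0$ that is uniform under collapsing.

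Throughout, $B_x(r)$ is the open geodesic ball and $\ii=\sqrt{-1}$. Inner products are linear in the first variable. The letter $C$ denotes positive constants which depend only on $n$, unless stated otherwise.

The paper is arranged as follows. Section \ref{S2} recalls how to localize the bottom of the spectrum. The main analytic work is in Sections \ref{S3} and \ref{S4}, where we construct test sections on collars and on tubes. Section \ref{S5} shows that suitable tubes always exist, and Section \ref{S6} completes the proof of Theorems \ref{main} and \ref{general}. Theorem \ref{low} is proved in Section \ref{S7}, and the examples are in Section \ref{S8}. The Appendix contains the version of the Weyl criterion that we need.

\section{Localization of the bottom of the spectrum}\label{S2}

Let $H=\n^*\n+W$ with $W$ bounded below. For an open set $U$, let $\lambda_o(U)$ be the infimum of $(Hu,u)/\|u\|^2$ over smooth sections with compact support in $U$. We shall use Persson's formula
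\begin{equation}\label{persson}
\inf\se(H)=\sup\{\lambda_o(M\setminus K): K\text{ compact}\}.
\end{equation}
The next lemma is standard; compare \cite[Lemma 2.1]{CL}.

\begin{lem}\label{ims}
Let $\rho>0$. If ${\rm Ric}\ge-(n-1)\rho^{-2}$ outside a compact set, then there are points $x_i\to\infty$ with $\lambda_o(B_{x_i}(\rho))\le\inf\se(H)+C\rho^{-2}$. If the Ricci bound holds everywhere, then $\lambda_o(B_x(\rho))\le\inf\sigma(H)+C\rho^{-2}$ for some $x$.
\end{lem}

\begin{proof}
Let $u$ have compact support, and suppose that the Ricci bound holds within distance $10\rho$ of the support. By volume comparison there are functions $\chi_j$, supported in balls of radius $\rho$, with $\sum\chi_j^2=1$ and $\sum|\n\chi_j|^2\le C\rho^{-2}$ on the support of $u$. Then
\[
\sum_j(H\chi_ju,\chi_ju)=(Hu,u)+\int\sum_j|\n\chi_j|^2|u|^2 .
\]
So the Rayleigh quotient of some $\chi_ju$ exceeds that of $u$ by at most $C\rho^{-2}$. This gives the second claim, and together with \eqref{persson} it gives the first.
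\end{proof}

\section{Test sections: the case of a collar}\label{S3}

Let $\Sigma$ be a closed manifold, and consider a metric $dt^2+h_t$ on $[0,\ell]\times\Sigma$. Take a Hermitian bundle with a metric connection $\n^0$, both pulled back from $\Sigma$. The connection Laplacian is
\[
H^0=-\partial_t^2-\theta\,\partial_t+H_t,\qquad \theta=\partial_t\log d{\rm vol}_{h_t},
\]
where $H_t$ is the connection Laplacian of $(\Sigma,h_t)$. Let $(\cdot,\cdot)_t$ and $\|\cdot\|_t$ be the $L^2$ product and norm of $h_t$. Given $\lambda\in\R$ and a smooth section $w$ over $\Sigma$, put
\[
v_t(w)=\|\n^0w\|_t^2-\lambda\|w\|_t^2 .
\]
We write $\dot v_t(w)$ for the derivative in $t$ with $w$ held fixed.

\begin{lem}\label{collar}
Let $K\ge1$ and $\tau\ge4K/\ell$. Assume that
\begin{enumerate}
\item $\ell|\theta|\le K$;
\item for all $t$ and $w$,
\[
v_t(w)\ge-K\tau^2\|w\|_t^2,\qquad \ell\,\dot v_t(w)\le K\bigl(v_t(w)+2K\tau^2\|w\|_t^2\bigr);
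\]
\item $v_0(w_0)\le-\tau^2\|w_0\|_0^2$ for some $w_0\ne0$.
\end{enumerate}
Then there is a smooth section $\psi\neq0$ with compact support in $(0,\ell)\times\Sigma$ such that $\|(H^0-\lambda)\psi\|\le C(K)\,\tau\ell^{-1}\|\psi\|$.
\end{lem}

\begin{proof}
By scaling we may take $\ell=1$. Let $\eta=8K^2$. The number $\lambda+\ii\eta\tau$ is not a Dirichlet eigenvalue, so there is a smooth solution of
\[
H^0u=(\lambda+\ii\eta\tau)u,\qquad u(0)=w_0,\qquad u(1)=0 .
\]
With $u'=\partial_tu$, define the following functions of $t$:
\begin{gather*}
p=(u',u)_t,\qquad j=\operatorname{Im}p,\qquad T=\|u'\|_t^2-v_t(u),\\
e=\|u'\|_t^2+v_t(u)+2K\tau^2\|u\|_t^2 .
\end{gather*}
By (2) we have $e\ge\|u'\|_t^2+K\tau^2\|u\|_t^2\ge T$. The equation reads $u''+\theta u'=(H_t-\lambda-\ii\eta\tau)u$, and it gives
\begin{align}
p'&=\|u'\|_t^2+v_t(u)-\ii\eta\tau\|u\|_t^2,\label{flux}\\
-T'&=(\theta u',u')_t+\dot v_t(u)+2\eta\tau j\le Ke+2\eta\tau j.\label{rellich}
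\end{align}
Put $P=|p(0)|$. Since $p(1)=0$, the imaginary part of \eqref{flux} shows that $j(t)=\eta\tau\int_t^1\|u\|^2$. Thus $0\le j\le j(0)\le P$ and $P>0$. The real part, together with $\tau\ge4K$, gives
\begin{equation}\label{energy}
2K\int_0^1e\le2K\Bigl(P+\frac{2K\tau}{\eta}P\Bigr)\le\tau P .
\end{equation}
By (3) we have $T(0)\ge\|u'\|_0^2+\tau^2\|u\|_0^2\ge2\tau P$. Hence, by \eqref{rellich} and \eqref{energy},
\[
2\tau P\le T(0)=\int_0^1\bigl(T-(1-t)T'\bigr)\,dt\le\tau P+2\eta\tau\int_0^1j .
\]
So $P\le2\eta\int_0^1j$. Let $I=[\frac1{8\eta},1-\frac1{8\eta}]$. Because $j\le P$, the complement of $I$ contributes at most $P/2$ to the right side. Therefore
\[
P\le4\eta\int_Ij\le4\eta\Bigl(\int_0^1e\Bigr)^{1/2}\Bigl(\int_I\|u\|_t^2\Bigr)^{1/2}.
\]
With \eqref{energy} this yields $0<\int_0^1e\le16\eta^2\tau^2\int_I\|u\|_t^2$.

Now take $\chi\in C_c^\infty(0,1)$ equal to $1$ on $I$, and let $\psi=\chi u$. Then
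\[
(H^0-\lambda)\psi=\ii\eta\tau\chi u-2\chi'u'-(\chi''+\theta\chi')u .
\]
The squared norm of the right side is at most $C(K)\int_0^1e\le C(K)\tau^2\|\psi\|^2$.
\end{proof}

\section{Test sections: the case of a tube}\label{S4}

\begin{Def}
An $\eps$-core in $M$ is a nonempty compact submanifold $S$ without boundary, of codimension $m\ge1$, with the following properties. Writing $\Tb(r)=\{x: d(x,S)<r\}$, the normal exponential map is a diffeomorphism from the normal vectors of length less than $10$ onto $\Tb(10)$. The second fundamental form of $S$ has norm at most $\eps$, and $|\sec|\le\eps$ on $\Tb(10)$.
\end{Def}

Consider a Hermitian bundle with a metric connection $\n^0$ over $\Tb(10)$, both pulled back from $S$ by the nearest point projection. Let $H^0$ be the connection Laplacian, and let $\mu(r)$ be the bottom of its Dirichlet spectrum on $\Tb(r)$.

\begin{prop}\label{tube}
There are constants $\eps,C_1>0$, depending only on $n$, with the following property. Suppose that $S$ is an $\eps$-core and that $s>0$ satisfies
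\begin{equation}\label{hyp}
s^2-\mu(10)\ge C_1\bigl(s+\mu(1)-\mu(10)\bigr).
\end{equation}
Then there is a smooth section $\psi\ne0$ with compact support in $\Tb(10)$ such that $\|(H^0-s^2)\psi\|\le Cs\|\psi\|$.
\end{prop}

\begin{proof}
Put $\mu=\mu(10)$, $\gamma=(s^2-\mu)/50$ and $\ell=\sqrt\gamma/s<1$. We take $C_1\ge50$, so that $\gamma\ge s$ and
\begin{equation}\label{scales}
\ell^2s^2=\gamma,\qquad\ell^{-2}\le\gamma,\qquad\mu(1)-\mu\le\gamma .
\end{equation}
We shall find a collar of width $\ell$ to which Lemma \ref{collar} applies. The constants $C$ below do not depend on $C_1$.

\smallskip\noindent\emph{Step 1: the tangential energy.}
Let $\Sigma$ be the unit normal bundle of $S$, with the Sasaki metric of the normal connection. For $0<|t|<10$ let $\Phi_t(\nu)=\exp(t\nu)$ and $h_t=\Phi_t^*g$. It is important that negative $t$ are allowed.

Split $\xi\in T_\nu\Sigma\cong\nu^\perp$ into its horizontal and vertical parts. In a parallel frame along the normal geodesic, we claim that
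\begin{equation}\label{jacobi}
d\Phi_t(\xi)=Y(t)(\xi^h+t\xi^v),\qquad Y(0)={\rm Id},\qquad|Y'|+|Y''|\le C\eps .
\end{equation}
For a horizontal unit vector $\xi$, the field $Y\xi$ is a Jacobi field whose initial derivative has norm at most $\eps$, and the claim follows. For a vertical unit vector we have $Y\xi=J/t$, where $J$ is a Jacobi field with $J(0)=0$, so that $|J''|\le C\eps|t|$. The claim then follows from
\[
(J/t)'=t^{-2}\int_0^trJ''(r)\,dr,\qquad (J/t)''=\frac{J''-2(J/t)'}{t} .
\]

Fix a smooth section $w$ over $\Sigma$ of $L^2$ norm one for the Sasaki metric. Let $a$ and $b$ be the horizontal and vertical parts of $\n^0w$, and put $A=\|b\|^2$ and $Q=\|a\|^2+s^2$. Define
\begin{align*}
\varphi(t)&=|t|^{1-m}\bigl(\|\n^0w\|_t^2-\mu\|w\|_t^2\bigr)\\
&=\int_\Sigma\Bigl(G_t\bigl(a+\tfrac bt,a+\tfrac bt\bigr)-\mu\det Y\,|w|^2\Bigr),
\end{align*}
where $G_t=\det Y\cdot(Y^TY)^{-1}$. Let $L(t)$ be the first order Taylor polynomial at $t=0$ of $\int_\Sigma(G_t(a,a)-\mu\det Y|w|^2)$, and write
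\begin{equation}\label{expand}
\varphi(t)=At^{-2}+L(t)+\mathcal R(t).
\end{equation}
The tensors $a$ and $b$ are orthogonal, and $|t^l\partial_t^l(G_t-{\rm Id})|\le C\eps|t|$ for $l=0,1,2$. Therefore $|t^l\mathcal R^{(l)}|\le C\eps(t^2Q+\sqrt{AQ}+A/|t|)$. We fix $\eps=\eps(n)$ so small that
\begin{equation}\label{rem}
|t^l\mathcal R^{(l)}(t)|\le\tfrac15\bigl(At^{-2}+t^2Q\bigr),\qquad l=0,1,2,
\end{equation}
and that $G_t$ and $\det Y$ lie between $\frac12$ and $2$. Then $\varphi\ge\frac12\|a\|^2-2\mu$. With $\varphi_+=\max(\varphi,0)$, it follows that for every $t$
\begin{equation}\label{Q}
\ell^2Q\le2\varphi_+(t)+5\gamma .
\end{equation}

\smallskip\noindent\emph{Step 2: slow variation.}
We claim that
\begin{equation}\label{slow}
\varphi(t)\ge-C\gamma,\qquad\ell|\varphi'(t)|\le C\bigl(\varphi_+(t)+\gamma\bigr)\qquad\text{for }\ell\le t\le3 .
\end{equation}
Let $I\subset(-10,10)\setminus\{0\}$ be an interval of length $\ell/4$. Let $\chi$ be a standard bump function on its middle half, where $|t|$ varies by a factor of at most $3$. The definition of $\mu$, applied to $\chi(t)w$, gives
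\[
\int\bigl(2\chi'^2+\chi^2\varphi\bigr)|t|^{m-1}dt\ge0 .
\]
So $I$ contains a point where $\varphi\ge-C\ell^{-2}\ge-C\gamma$. Call such a point \emph{good}.

Fix $t\in[\ell,3]$, and choose good points $t_+\in[2t,3t]$ and $t_-\in[-3t,-2t]$. By \eqref{expand} and \eqref{rem},
\[
L(t_\pm)\ge-\tfrac3{10}At^{-2}-\tfrac95t^2Q-C\gamma .
\]
Since $L$ is affine and $t_-<t<t_+$, the same bound holds for $L(t)$. Hence
\[
\varphi(t)\ge\tfrac12At^{-2}-2t^2Q-C\gamma .
\]
Combining this with \eqref{expand}, \eqref{rem} and \eqref{Q}, we get on $[t-\ell/2,t+\ell/2]$
\[
\ell^2|\varphi''|\le C\ell^2\bigl(At^{-4}+Q\bigr)\le C\bigl(\varphi_+(t)+\gamma\bigr).
\]
Now choose good points $t-r_1$ and $t+r_2$ with $r_1,r_2\in[\ell/4,\ell/2]$. By Taylor's formula, both $\varphi(t)-r_1\varphi'(t)$ and $\varphi(t)+r_2\varphi'(t)$ are at least $-C(\varphi_+(t)+\gamma)$. This proves \eqref{slow}.

\smallskip\noindent\emph{Step 3: the initial hypersurface.}
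We claim that $\varphi(t_0)\le11\gamma$ for some $w$ and some $t_0\in[\ell,2]$.

Let $u$ be a first Dirichlet eigensection on $\Tb(1)$. Dropping its radial derivative, we have $\int_0^1(\|\n^0u(t)\|_t^2-\mu(1)\|u(t)\|_t^2)\,dt\le0$. So the integrand is nonpositive at some $t_1\in(0,1)$ with $u(t_1)\ne0$. Let $w$ be the normalization of $u(t_1)$. Then $\varphi(t_1)\le2\gamma$ by \eqref{scales}, and $\ell^2Q\le9\gamma$ by \eqref{Q}.

If $t_1\ge\ell$, take $t_0=t_1$. Otherwise choose $t_0=\pm2\ell$ so that $L(t_0)\le L(t_1)$. Then \eqref{expand} and \eqref{rem} give
\[
\varphi(t_0)\le\tfrac3{10}A\ell^{-2}+L(t_1)+\tfrac45\ell^2Q\le\varphi(t_1)+\ell^2Q\le11\gamma .
\]
If $t_0<0$, replace $w(\nu)$ by $w(-\nu)$. Since the bundle and its connection come from $S$, this replaces $\varphi(t)$ by $\varphi(-t)$. The claim follows.

\smallskip\noindent\emph{Step 4: conclusion.}
We apply Lemma \ref{collar} on $[t_0,t_0+\ell]\times\Sigma$, with $\lambda=s^2$ and $\tau=5\sqrt\gamma$. For normalized $w$ we have
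\[
v_t(w)=t^{m-1}\varphi(t)-50\gamma\|w\|_t^2,\qquad\tfrac12t^{m-1}\le\|w\|_t^2\le2t^{m-1},
\]
and $\theta=(m-1)/t+(\log\det Y)'$. Since $t\ge\ell$, assumptions (1) and (2) hold for some $K=K(n)$, by \eqref{jacobi} and \eqref{slow}. The section from Step 3 has $v_{t_0}(w)\le-28\gamma\|w\|_{t_0}^2$, which gives (3). Finally $\tau\ell=5\gamma/s\ge C_1/10$, and this is at least $4K$ if $C_1$ is large. As $\tau/\ell=5s$, the lemma provides the required section.
\end{proof}

\section{The collapsing case: existence of tubes}\label{S5}

The next lemma is a variant of the local structure theorems of Cheeger, Fukaya and Gromov \cite{CFG} and of Ghanaat, Min-Oo and Ruh \cite{GMR}. We need it for the given metric and not for a nearby one, so we include a proof.

\begin{lem}\label{core}
For every $\eps>0$ there is $R=R(n,\eps)\ge1$ with the following property. Let $(M^n,g)$ be complete, possibly compact. Suppose that $B_x(R^2)\ne M$ and that $|\sec|\le R^{-4}$ on $B_x(R^2)$. Then for some $r\in[1,R]$ the manifold $(M,r^{-2}g)$ contains an $\eps$-core such that
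\[
B_x(1)\subset\Tb(1)\subset\Tb(10)\subset B_x(R^2),
\]
where the two balls refer to $g$.
\end{lem}

\begin{proof}
Suppose not, and let $(M_i,g_i,x_i)$ be a counterexample with $R=i$.

We use Abresch's smoothing theorem \cite[Theorem 1.12]{CFG}. It says that if $g$ is complete with $|\sec|\le1$, and $\eta>0$, then there is a metric $g'$ with
\[
e^{-\eta}g\le g'\le e^\eta g,\qquad|\n-\n'|\le\eta,\qquad|(\n')^lRm'|\le A_l(n,\eta)\quad(l\ge0).
\]
If the curvature bound is known only on a unit ball, such a metric exists on the concentric ball of radius $1/2$. Indeed, take a standard cut-off function $\chi$ with bounded gradient and Hessian. The metric $\chi^{-2}g$ on $\{\chi>0\}$ is complete with curvature bounded by $C$, and the theorem applies to it after scaling.

Apply this to $i^{-4}g_i$, with $\eta_i\to0$ slowly, and scale back. We obtain metrics $g_i'$ on $B_{x_i}(i^2/2)$ whose curvature tends to zero with all its derivatives. Let $\pi_i$ be the exponential map of $g_i'$ at $x_i$, defined on balls which exhaust $\R^n$. Then $\pi_i^*g_i'$ converges to the Euclidean metric in $C^\infty_{\rm loc}$, and $\pi_i^*g_i$ does so in $C^1_{\rm loc}$. By \cite[\S3]{F}, a subsequence of the local fundamental pseudogroups converges to a closed group $G$ of isometries of $\R^n$, and
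\begin{equation}\label{equiv}
d(\pi_iy,\pi_iy')\to d(Gy,Gy')\quad\text{locally uniformly.}
\end{equation}
The quotient $\R^n/G$ is noncompact, because $B_{x_i}(i^2)\neq M_i$.

Next we find a $G$-invariant affine subspace $V$ with $V/G$ compact, by the convexity argument of Cheeger and Gromoll \cite{CG}. The closed convex hull $\mathcal C$ of the orbit $G0$ lies within bounded distance of $G0$. Otherwise, after applying elements of $G$, there would be $y_l\in\mathcal C$ with $|y_l|=d(y_l,G0)\to\infty$ and $y_l/|y_l|\to e$. Then $\langle e,\cdot\rangle\le0$ on $G0$, hence on $\mathcal C$, which fails at $y_l$ for large $l$. Let $V$ be a nonempty closed convex invariant subset of $\mathcal C$ of least dimension. If $V$ had a relative boundary, the distance to it would attain its maximum on a closed convex invariant set of smaller dimension. So $V$ is an affine subspace. Its codimension $m$ is positive, since $\R^n/G$ is noncompact. Fix $r\ge4$ such that $d(y,G0)\le r-3$ for all $y\in V$.

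The function $f=\frac12d(\cdot,V)^2$ is $G$-invariant. Let $\hat f_i(p)$ be the least value of $f$ on the shortest vectors in $\pi_i^{-1}(p)$. By \eqref{equiv}, $\hat f_i\circ\pi_i\to f$ locally uniformly. Using $g_i'$ and a fixed radial mollifier $\zeta$, set
\[
f_i(p)=\int_{T_pM_i}\hat f_i(\exp_pv)\,\zeta(v)\,dv .
\]
The lifted kernels converge smoothly, so $f_i\circ\pi_i\to f*\zeta=f+{\rm const}$ in $C^\infty_{\rm loc}$. Hence on $B_{x_i}(100r)$ the $g_i'$-Hessian of $f_i$ has $m$ eigenvalues close to $1$, and the others are close to $0$. Let $\mathsf p_i$ be the spectral projection for the first group, and define
\[
S_i=\{p\in B_{x_i}(100r):\mathsf p_i\n' f_i(p)=0\}.
\]
This way of extracting a submanifold is borrowed from \cite{FMN}.

The lift of $\mathsf p_i\n'f_i$ converges smoothly to $\n f$. This is a section of the constant bundle $V^\perp$ which vanishes exactly on $V$, and it vanishes transversally. So for large $i$ the set $S_i$ is a nonempty submanifold of codimension $m$. It lies in $B_{x_i}(r-2)$ by \eqref{equiv}, and is therefore compact. Moreover $\pi_i^{-1}(S_i)\to V$ smoothly on the ball of radius $90r$. Thus the second fundamental form of $S_i$ with respect to $g_i$ tends to zero. Since the curvature also tends to zero, $S_i$ has no focal points within distance $10r$.

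Suppose that two normal $g_i$-geodesics of length less than $10r$ end at the same point. Lift both so that they end at a point $y$ with $|y|\le12r$. Their feet are critical points of the restriction of $d(y,\cdot)^2$ to $\pi_i^{-1}(S_i)$, where $d$ is the distance of $\pi_i^*g_i$. By Hessian comparison and the smallness of the second fundamental form, this function is strictly convex along the geodesic of $\pi_i^{-1}(S_i)$ joining the feet. So the feet coincide, and then so do the two geodesics.

For large $i$ it follows that $S_i$ is an $\eps$-core for $r^{-2}g_i$, with $B_{x_i}(1)\subset\Tb(1)$ and $\Tb(10)\subset B_{x_i}(11r)$. This is a contradiction.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{general}}\label{S6}

\begin{proof}[Proof of Theorem \ref{general}]
We prove (1) first. A compactly supported potential does not change the essential spectrum, and a bounded one moves it by at most its norm. Hence $\se(H)$ and $\se(\n^*\n)$ are at Hausdorff distance at most $\kappa$, and their square roots at distance at most $\sqrt\kappa$. So we may assume that $W=0$.

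Take $\eps$ from Proposition \ref{tube} and $R$ from Lemma \ref{core}. Let $\kappa'>\kappa$, and scale the metric so that $\kappa'=R^{-4}$. Put $\alpha=\inf\se(H)$. By Lemma \ref{ims} and \eqref{persson}, there are infinitely many disjoint balls $B_x(R^2)$ on which $\mathcal K\le R^{-4}$ and for which
\begin{equation}\label{balls}
\alpha-1\le\lambda_o(B_x(R^2))\le\lambda_o(B_x(1))\le\alpha+C .
\end{equation}
Fix one of them, and take the core $S$ given by Lemma \ref{core}. Passing from $g$ to $r^{-2}g$ multiplies the square roots of all operators and eigenvalues by $r\in[1,R]$. This affects only the constants below.

Parallel transport along normal geodesics identifies $E$ over $\Tb(10)$ with the pull-back of $E|_S$. Let $\n^0$ be the pulled-back connection, and write $\n=\n^0+\Gamma$. Then $\Gamma(\partial_t)=0$ and
\[
\Gamma(d\Phi_t\xi)=\int_0^tF(\partial_t,d\Phi_{t'}\xi)\,dt' .
\]
So $|\Gamma|\le C$ by \eqref{jacobi}. It follows from \eqref{balls} that $\sqrt{\mu(1)}$ and $\sqrt{\mu(10)}$ are both within $C$ of $\sqrt\alpha$.

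Let $s\ge\sqrt\alpha+C_2$, where $C_2=C_2(n)$ is large. Then $\mu(1)-\mu(10)\le Cs$ and $s^2-\mu(10)\ge(C_2-C)s$, so \eqref{hyp} holds. Proposition \ref{tube} and Lemma \ref{weyl} give a section $\psi\neq0$, supported in $B_x(R^2)$, with $\|(\sqrt H-s)\psi\|\le C\|\psi\|$. There are infinitely many such sections with disjoint supports, so $\dist(s,\se(\sqrt H))\le C$. For $\sqrt\alpha\le s\le\sqrt\alpha+C_2$ the distance is at most $C_2$. Scaling back and letting $\kappa'\to\kappa$ proves (1).

For (2), we again reduce to $W=0$. Take $\kappa'>\max(\kappa,9D^{-2})$ and scale so that $\kappa'=R^{-4}$. Then no ball of radius $R^2$ is all of $M$. Lemma \ref{ims} gives one ball satisfying \eqref{balls} with $\alpha=\inf\sigma(H)$, and the same argument applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{closed}]
By the Weitzenb\"ock formula, $\Delta=\n^*\n+W$ with $\mathcal K\le C|\sec|$. Theorem \ref{general}(1) shows that a nonempty essential spectrum is unbounded. Taking $s=(\sqrt a+\sqrt b)/2$ gives \eqref{gap}. The corollary follows in the same way from part (2).
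\end{proof}

\section{The $k$-form spectrum under a lower curvature bound}\label{S7}

In this section $M$ has asymptotically nonnegative Ricci curvature, and its curvature operator is bounded below. Constants may depend on $M$. A \emph{limit at infinity} is a pointed Gromov--Hausdorff limit of $(M,x_i)$ with $x_i\to\infty$.

We use three results of Cheeger and Colding \cite[\S6]{CC}.
\begin{enumerate}
\item[(a)] A limit at infinity which contains a line splits along it as $\R\times Z$.
\item[(b)] In that case, given $R$ and $\eta>0$, for large $i$ there is a harmonic function $b$ on $B_{x_i}(4R)$ with $b(x_i)=0$ and $|\n b|\le C$, such that the mean of $|\Hess b|^2+(|\n b|^2-1)^2$ is less than $\eta$.
\item[(c)] For large $i$ there is a cut-off function $\chi$, equal to $1$ on $B_{x_i}(2R)$ and supported in $B_{x_i}(4R)$, with $R|\n\chi|+R^2|\Delta\chi|\le C$.
\end{enumerate}

\begin{prop}\label{split}
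If every limit at infinity contains a line, then $\se(k,\Delta,M)$ is computable for all $k$.
\end{prop}

\begin{proof}
Assume that $\alpha=\inf\se(k,\Delta,M)$ is finite. Fix $\Lambda>\alpha$, and let $\Pi$ be the spectral projection of $\Delta$ for $[0,\Lambda]$, on forms of all degrees. For a function $h$, let $N(h)^2$ be the supremum of the means of $h^2$ over unit balls.

The Weitzenb\"ock term is bounded below in every degree \cite{GM}. By semigroup domination \cite{HSU}, we have $|e^{-\Delta}\omega|^2\le Ce^{-\Delta}(|\omega|^2)$. The Gaussian upper bound of Li and Yau \cite{LY} and volume comparison give $e^{-\Delta}(h^2)\le CN(h)^2$. Hence $\|he^{-\Delta}\|\le CN(h)$ as an operator on $L^2$ forms, and so
\begin{equation}\label{mult}
\|h\,\Pi\|\le Ce^\Lambda N(h).
\end{equation}

By Lemma \ref{ims} and \eqref{persson}, there are $k$-forms $\omega_i$ of norm one, supported in balls $B_i=B_{x_i}(i)$, with $(\Delta\omega_i,\omega_i)\to\alpha$. Each $x_i$ can be taken as far out as we please. So we may assume that the balls $4B_i$ leave every compact set, and that the functions $f_i=\chi b$ from (b) and (c) satisfy
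\begin{equation}\label{fi}
|\n f_i|+|\Delta f_i|\le C,\qquad N(h_i)\le C,\qquad N(h_i1_{2B_i})\to0,
\end{equation}
where $h_i=|\Hess f_i|+\bigl||\n f_i|^2-1\bigr|$. The second bound follows from the first by the Bochner formula. The third holds by volume comparison, once $\eta$ is small enough in terms of $i$.

The spectrum below $\alpha$ is discrete, and $\omega_i\to0$ weakly. Thus $(|\Delta-\alpha|\omega_i,\omega_i)\to0$. For suitable $\eps_i\to0$, the projection $\psi_i$ of $\omega_i$ to the spectral interval $[\alpha-\eps_i,\alpha+\eps_i]$ therefore satisfies $\psi_i-\omega_i\to0$ in the form norm. So $\psi_i$, $d\psi_i$ and $\delta\psi_i$ tend to zero in $L^2(M\setminus B_i)$. Let $\zeta$ be a $1$-Lipschitz cut-off which vanishes on $B_i$ and equals $1$ outside $2B_i$. The identity $\|\zeta\delta d\psi_i\|^2=(d\psi_i,d(\zeta^2\delta d\psi_i))$ shows that $\delta d\psi_i\to0$ in $L^2(M\setminus2B_i)$.

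Let $X=\n f_i$ and $P_i=-\ii(\n_X+\frac12\operatorname{div}X)$. For real $\xi$,
\begin{equation}\label{boost}
e^{-\ii\xi f_i}\Delta e^{\ii\xi f_i}=\Delta+2\xi P_i+\xi^2|\n f_i|^2 .
\end{equation}
The forms $P_i\psi_i$ are bounded in $L^2$ by the Weitzenb\"ock formula. They are supported in $4B_i$, so they tend weakly to zero. We claim that $\phi_i=\Pi P_i\psi_i$ tends to zero in norm.

Let $\mathcal L_X=d\iota_X+\iota_Xd$ be the Lie derivative. Then $\mathcal S=\mathcal L_X+\mathcal L_X^*$ is a symmetric bundle endomorphism with $|\mathcal S|\le Ch_i$, and $\ii P_i=\mathcal L_X-\frac12\mathcal S$. Put $L=\Pi\mathcal L_X\Pi$ and $S=\Pi\mathcal S\Pi$. If $\beta_i$ is any of $\psi_i$, $d\psi_i$, $\delta\psi_i$, $\delta d\psi_i$, then \eqref{mult} and \eqref{fi} give
\[
\|S\beta_i\|\le\|1_{2B_i}\mathcal S\,\Pi\|\,\|\beta_i\|+\|\mathcal S\,\Pi\|\,\|\beta_i\|_{L^2(M\setminus2B_i)}\to0 .
\]
On the range of $\Pi$, the operators $d$, $\delta$ and $L$ are bounded uniformly in $i$. Also $L$ commutes with $d$, so $L^*=S-L$ commutes with $\delta$. Therefore
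\[
[\Delta,L]=d\delta S-dS\delta+\delta Sd-S\delta d .
\]
It follows that $[\Delta,L]\psi_i\to0$, and hence that $(\Delta-\alpha)\phi_i\to0$.

Now let $u_i$ be any sequence of $k$-forms which tends weakly to zero and satisfies $(\Delta-\alpha)u_i\to0$. The forms $e^{\ii\xi f_i}u_i$ also tend weakly to zero, so the quadratic form of $\Delta-\alpha$ has nonnegative lower limit on them. By \eqref{boost}, $\liminf2\xi(P_iu_i,u_i)\ge-C\xi^2$ for every $\xi$. Thus $(P_iu_i,u_i)\to0$. Such sequences form a vector space which contains $(\psi_i)$ and $(\phi_i)$. Polarization gives $\|\phi_i\|^2=(P_i\psi_i,\phi_i)\to0$, as claimed.

Since $\Lambda$ was arbitrary, $(\Delta+1)^{-1/2}P_i\psi_i\to0$. We also have $(|\n f_i|^2-1)\psi_i\to0$, by \eqref{mult} and \eqref{fi}. Multiplication by $e^{\ii\xi f_i}$ is bounded on the form domain and on its dual, uniformly in $i$. So \eqref{boost} yields
\[
(\Delta+1)^{-1/2}(\Delta-\alpha-\xi^2)\,e^{\ii\xi f_i}\psi_i\to0 .
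\]
The forms $e^{\ii\xi f_i}\psi_i$ tend weakly to zero, and their norms tend to $1$. By the spectral theorem, $\alpha+\xi^2\in\se(k,\Delta,M)$ for every $\xi$.
\end{proof}

\begin{lem}\label{dich}
Either some limit at infinity has an isometric factor $\R^2$, or every limit at infinity contains a line.
\end{lem}

\begin{proof}
Suppose that no limit has a factor $\R^2$. Fix $o\in M$, and let $\mathcal A$ be the union of all rays from $o$. In a limit based at points of $\mathcal A$, the rays through the base points subconverge to a line, and the limit splits along it as $\R\times Z$.

The diameters of these factors $Z$ have a common bound $D$. Indeed, the class of limits at infinity is compact and closed under change of base point. If there were no bound, we could place base points at the midpoints of longer and longer segments in the factors $Z$. We would obtain a limit $\R\times Z'$ with a line in $Z'$, and the splitting theorem would give a factor $\R^2$.

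So every point of such a limit is within $D$ of its line. It follows that the set $\{x: d(x,\mathcal A)=D+1\}$ lies in some ball $B_o(\rho)$. Suppose that $x_i\to\infty$ and $d(x_i,\mathcal A)>D+1$. Outside $B_o(\rho)$, the segments from $o$ to $x_i$ then stay at distance more than $D+1$ from $\mathcal A$. But they subconverge to a ray from $o$, which is absurd. Hence all points outside a compact set are within $D+1$ of $\mathcal A$, and every limit contains a line.
\end{proof}

\begin{proof}[Proof of Theorem \ref{low}]
By \cite[Theorem 1.4]{CL}, $\se(k,\Delta,M)=[0,\infty)$ for $k\le q$ and $k\ge n-q$. Here $q$ is the largest dimension of a blow-down limit of balls that go to infinity, taken so that the rescaled radii tend to infinity and the rescaled lower Ricci bounds tend to zero. If some limit at infinity has a factor $\R^2$, then so do its blow-downs, and a diagonal argument gives $q\ge2$. Otherwise Lemma \ref{dich} and Proposition \ref{split} apply. This proves the first assertion.

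Suppose now that $\sec\ge0$. It is well known that every limit at infinity then contains a line. To see this, let $r_i=d(o,x_i)\to\infty$, and let the segments from $o$ to $x_i$ subconverge to a ray $c$. Toponogov's theorem gives $d(x_i,c(2r_i))=(1+o(1))r_i$. So the comparison angle at $x_i$ between $o$ and $c(2r_i)$ tends to $\pi$. By the monotonicity of comparison angles, the two segments from $x_i$ to these points subconverge to a line. Proposition \ref{split} completes the proof.
\end{proof}

\section{Examples and further discussion}\label{S8}

On hyperbolic $4$-space the essential spectrum on $2$-forms is $\{0\}\cup[1/4,\infty)$ \cite{D}. By scaling, the order $\sqrt\kappa$ in \eqref{gap} cannot be improved. The following periodic variant of \cite[Example 8.1]{CL} shows that there is no gain at high energies either.

\begin{example}\label{sharp}
Let $(K,g_o)$ be the Hantzsche--Wendt flat $3$-manifold, which has $b_1=b_2=0$. Scale it so that the least eigenvalue of $\Delta_K$ on $\Lambda^1\oplus\Lambda^2$ is $1$, and let $N$ be its multiplicity. On $M=\R\times K$ take
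\[
g=dt^2+\phi(t)^2g_o,\qquad\phi^{-2}=s^2(1+\sin^2t).
\]
The sectional curvatures lie between $-\phi''/\phi$ and $-(\phi'/\phi)^2$. So $\kappa(M)$ is finite and independent of $s$.

Identify $2$-forms on $M$ with $t$-dependent sections of $\Lambda^1\oplus\Lambda^2$ over $K$, by parallel transport in $t$ and multiplication by $\phi^{3/2}$. The Levi-Civita connection differs from the pulled-back connection only in directions tangent to $K$, by a term of size $C|\phi'/\phi|\le C|\sin t|$. By the Weitzenb\"ock formula, the quadratic form of $\Delta$ is
\[
\int|u'|^2+s^2(1+\sin^2t)|\n^Ku|^2+O\bigl(s|\sin t|\,|\n^Ku|\,|u|+|u|^2\bigr).
\]
Hence
\[
H_{1/2}-C\le\Delta\le H_2+C,\qquad H_c=-\partial_t^2+s^2(1+c\sin^2t)\Delta_K .
\]
These inequalities also hold for each Floquet boundary condition with period $\pi$.

By the harmonic approximation, the $j$-th Dirichlet and Neumann eigenvalues of $-\partial_t^2+cs^2\sin^2t$ on $[-\pi/2,\pi/2]$ are both $(2j-1)\sqrt c\,s+o(s)$ as $s\to\infty$. So, uniformly in the Floquet parameter, the first $N$ eigenvalues of $\Delta$ lie in $[s^2-C,\;s^2+\sqrt2\,s+o(s)]$. All the others are at least $s^2+3s/\sqrt2-o(s)$. By periodicity the whole spectrum is essential. For large $s$, the set $\se(2,\Delta,M)$ therefore has a gap $(a,b)$ with $a\sim s^2$ and $\sqrt b-\sqrt a\ge1/3$.
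\end{example}

We turn to Theorem \ref{counter}. The construction rests on the familiar fact that a thin convex body can have smaller eigenvalues than a ball which contains it.

\begin{proof}[Proof of Theorem \ref{counter}]
By Hodge duality we may assume that $3\le k\le n/2$. Put $j=k-2$ and $d=n-2$, so that $j\ge1$ and $d-j\ge j+2$. Set $\beta=j(d-j)$.

\smallskip\noindent\emph{The hypersurfaces.}
Fix a smooth convex function $\theta$ with $\theta(u)=0$ for $u\le0$ and $\theta(u)=u-1$ for $u\ge2$. Let $N$ be large. For a smooth function $\phi\ge0$ with $|\phi'|\le1$, define on $\R\times\R\times\R^j\times\R^{d+1-j}=\R^{n+1}$
\[
\Psi(t,x,y,z)=h^2+|y|^2+|z|^2+\theta\bigl(N^2|z|^2-x\bigr),\qquad h=\theta\Bigl(\frac{\phi(t)-x}2\Bigr).
\]
Let $M_\phi=\{\Psi=1\}$. On $M_\phi$, either $|y|^2+|z|^2\ge1/3$ or $\partial_x\Psi\le-c<0$. So the gradient of $\Psi$ in $(x,y,z)$ is bounded away from zero there. For each $t$, the slice of $\{\Psi\le1\}$ is a convex body whose only unbounded direction is $\partial_x$. Radial projection in the slices, from the points $(\phi(t),0,0)$, shows that $M_\phi$ is diffeomorphic to $\R^n$.

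Let $\phi_o$ be smooth and convex, with $\phi_o(t)=|t|$ for $|t|\ge1$. Then $X=M_{\phi_o}$ is a convex hypersurface. Next let $t_i=10^i$ for $i\ge1$, and obtain $\phi$ by rounding the corners of the function $\dist(t,\{t_i\})$. Near the minimum $t_i$ use $\phi_o(t-t_i)$. Near the following maximum $\bar t_i$ use ${\rm const}-i\,\phi_o((t-\bar t_i)/i)$. Let $M=M_\phi$. Its part $\{|t-t_i|<2i\}$ is a translate of the part $\{|t|<2i\}$ of $X$.

All derivatives of $\Psi$ are bounded near $M$, so $M$ has bounded geometry. The Hessian of $\Psi$ is nonnegative along $M$, except on one compact set for each $\bar t_i$, where it is at least $-C/i$. So the principal curvatures $\kappa_a$ are bounded and asymptotically nonnegative. The eigenvalues of the curvature operator are the products $\kappa_a\kappa_b$ with $a<b$, so it is asymptotically nonnegative as well.

On $M_\phi$ we have $x\ge\phi(t)-4$ and $|z|\le1$. Thus the last term of $\Psi$ vanishes outside
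\[
\Omega=\{\phi(t)\le N^2+4,\ x\le N^2\}.
\]
Since $|\n h|\le1$, outside $\Omega$ there are $d$ principal curvatures equal to $(1-h^2+h^2|\n h|^2)^{-1/2}\ge1$. The Weitzenb\"ock term on $k$-forms has the eigenvalues $\sum_{a\in I,\,b\notin I}\kappa_a\kappa_b$, where $|I|=k$. Each $I$ contains $l$ of those $d$ directions, with $j\le l\le j+2$, and $l(d-l)\ge\beta$. So outside $\Omega$ the Weitzenb\"ock term is at least $\beta$ on $X$, and at least $\beta-o(1)$ on $M$. As $\Omega$ is compact in $X$, we obtain
\begin{equation}\label{essX}
\se(k,\Delta,X)\subset[\beta,\infty).
\end{equation}

\smallskip\noindent\emph{An eigenvalue of $X$ below $\beta$.}
The function $1-|y|^2$ on the unit ball of $\R^j$ has Rayleigh quotient $j(j+4)/2<j(j+2)\le\beta$. Fix a smooth function $u_o$, with compact support in the open ball, whose Rayleigh quotient is less than $\beta$.

Consider the part of $X$ where $|t|<N/2$, $N<x<2N$, and $y$ is near the support of $u_o$. There $h=0$, and $\rho=|z|$ is determined by
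\[
\theta(N^2\rho^2-x)+\rho^2=1-|y|^2 .
\]
As $N\to\infty$ we have $\rho\to0$, so $\theta$ and $\theta'$ in this equation stay bounded away from zero. Hence $N^2\rho^2=x+O(1)$, and $d(N^2\rho^2)$ is bounded. It follows that $|d\log\rho|=O(1/N)$. This part of $X$ is the warped product $g_B+\rho^2g_{S^{d-j}}$, whose base has dimension $k$ and metric $g_B=dt^2+dx^2+dy^2+d\rho^2$.

For a function $u$ on the base, the $k$-form $\omega=u\,d{\rm vol}_B$ is closed, and $|\delta\omega|=|du+(d-j)u\,d\log\rho|$. Take
\[
u=\rho^{-(d-j)/2}\,\zeta(t/N,x/N)\,u_o(y),
\]
with a fixed bump function $\zeta$ on $(-\frac12,\frac12)\times(1,2)$. As $N\to\infty$, the Rayleigh quotient of $\omega$ tends to that of $u_o$. Fix $N$ so large that it is less than $\beta$. By \eqref{essX}, $\lambda_1=\inf\sigma(k,\Delta,X)<\beta$ is then an isolated point of $\sigma(k,\Delta,X)$.

\smallskip\noindent\emph{The essential spectrum of $M$.}
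Every compact subset of $X$ has infinitely many disjoint copies in $M$. So $\sigma(k,\Delta,X)\subset\se(k,\Delta,M)$. In particular, the latter set is unbounded and contains $\lambda_1$.

Conversely, let $\lambda<\beta$ belong to $\se(k,\Delta,M)$. Take compactly supported forms $\omega_l$ of norm one, whose supports leave every compact set, with $(\Delta-\lambda)\omega_l\to0$. Let $\chi_o\in C_c^\infty((-1,1)^2)$ equal $1$ near the origin, and put
\[
\chi=\sum_i\chi_o\bigl((t-t_i)/i,\ x/i\bigr).
\]
Then $|\n\chi|+|\Delta\chi|\to0$ at infinity, and $\chi=1$ near $\Omega$ outside a compact set. Since $\|\n\omega_l\|$ is bounded, both $(\Delta-\lambda)\chi\omega_l$ and $(\Delta-\lambda)(1-\chi)\omega_l$ tend to zero. The Weitzenb\"ock bound outside $\Omega$ forces $(1-\chi)\omega_l\to0$. So $\chi\omega_l$ is a Weyl sequence on a disjoint union of copies of $X$, and $\lambda\in\sigma(k,\Delta,X)$.

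Thus $\lambda_1$ is an isolated point of the unbounded set $\se(k,\Delta,M)$, and it is the left end of a gap.
\end{proof}

We close with two limitations. The constant in Theorem \ref{main} is not explicit, because Lemma \ref{core} is proved by compactness. Also, our proof of Theorem \ref{low} needs the lower bound on the curvature operator, mainly for \eqref{mult}. We make no claim about the degrees $2$ and $n-2$ without it.

\appendix

\section{A Weyl criterion for the square root}

The following lemma is in the spirit of the generalized Weyl criteria of \cite{CL2,KL}. It allows us to change the connection without differentiating the difference.

\begin{lem}\label{weyl}
Let $H=\n^*\n$. On an open set $U$, let $\n^0=\n-\Gamma$ be another metric connection, with $|\Gamma|\le K$ and with connection Laplacian $H^0$. Suppose that $s\ge1$, that $\psi$ is smooth with compact support in $U$, and that $\|(H^0-s^2)\psi\|\le Ks\|\psi\|$. Then $\|(\sqrt H-s)\psi\|\le C(K)\|\psi\|$.
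\end{lem}

\begin{proof}
The hypothesis gives $\|\n^0\psi\|\le\sqrt{1+K}\,s\|\psi\|$. For $f\in L^2$ put $v=(\sqrt H+s)^{-1}f$. Then $\|\n v\|\le\|f\|$ and $s\|v\|\le\|f\|$, and
\begin{align*}
\bigl((\sqrt H-s)\psi,f\bigr)&=(\n\psi,\n v)-s^2(\psi,v)\\
&=\bigl((H^0-s^2)\psi,v\bigr)+(\Gamma\psi,\n v)+(\n^0\psi,\Gamma v).
\end{align*}
Each of the last three terms is bounded by $C(K)\|\psi\|\,\|f\|$.
\end{proof}

\end{document}
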